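\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{tablesymb}[equation]{Table of Symbols}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{subsection}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\oK}{\overline{K}}
\newcommand{\oF}{\overline{\mathbb{F}}_q}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
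\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\zAT}{\zeta_A^{\mathrm{AT}}}
\newcommand{\power}[2]{{#1[\![#2]\!]}}
\newcommand{\laurent}[2]{{#1(\!(#2)\!)}}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Res}{Res}

\title[Adjoint points and algebraic independence]{Adjoint points of $t$-motives and algebraic independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an algebraic independence theorem for numbers that satisfy the Frobenius equations of a mixed dual $t$-motive and lie in a local field of characteristic $p$: all algebraic relations among them follow from additive ones. We give two applications. First, for an index whose tail sums are prime to $p$, every aperiodic subseries of the Taylor coefficients of the Anderson-Thakur series at the origin is transcendental, and we determine the algebraic independence of these subseries. The simplest case is a Schanuel-type theorem for the adjoint Carlitz exponential at arbitrary arguments. Second, we prove a Lindemann-Weierstrass theorem, at every finite place, for the Carlitz analogues of Euler's divergent series $\sum n!\,z^n$.
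\end{abstract}

\keywords{Anderson-Thakur series, dual $t$-motives, adjoint Carlitz module, Euler's series, algebraic independence}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In~\cite{CGM21}, Chang, Green and Mishiba wrote the logarithmic vector attached to a multiple zeta value in terms of Taylor coefficients of Anderson-Thakur series, and they proposed to study the algebraic independence of such coefficients. The standard tools for questions of this kind are Yu's sub-$t$-module theorem~\cite{Yu97}, the criterion of Anderson, Brownawell and Papanikolas~\cite{ABP04}, and Papanikolas' theorem~\cite{P08}. All three concern values at algebraic points. In this paper we prove an algebraic independence theorem of a different kind for the same $t$-motives. It requires only that the numbers satisfy the Frobenius equations of the $t$-motive and lie in one local field. As a result, it applies to uncountable families of numbers, and to series that diverge at the infinite place.

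\subsection{Two families of numbers}
Let $A:=\FF_q[\theta]$, where $q$ is a power of a prime $p$, and let $K$ be its quotient field. For a place $v$ of $K$, let $K_v$ be the completion, let $\CC_v$ be the completion of an algebraic closure of $K_v$, and let $\oK$ be the algebraic closure of $K$ in $\CC_v$. Given a series $g=\sum g_kt^k$, put $g^{(n)}:=\sum g_k^{q^n}t^k$.

The first family lives at $v=\infty$. Put $\LL_i:=\prod_{j=1}^{i}(t-\theta^{q^j})$ and
\[
\Omega:=(-\theta)^{\frac{-q}{q-1}}\prod_{i\geq1}\Bigl(1-\frac{t}{\theta^{q^i}}\Bigr),\qquad \tilde\pi:=\frac{1}{\Omega(\theta)}.
\]
Let $H_n\in A[t]$ be the Anderson-Thakur polynomials~\cite{AT90}. In the normalization of~\cite{CGM21}, the Anderson-Thakur series of an index $\fs=(s_1,\ldots,s_r)\in\NN^r$ is
\[
\zAT(\fs):=\sum_{i_1>\cdots>i_r\geq0}\frac{H_{s_1-1}^{(i_1)}\cdots H_{s_r-1}^{(i_r)}}{\LL_{i_1}^{s_1}\cdots\LL_{i_r}^{s_r}},
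\]
and that of the empty index is $1$. Its value at $t=\theta$ is the multiple zeta value $\zeta_A(\fs)$ times a nonzero element of $A$. With $d_i:=s_i+\cdots+s_r$, the series
\begin{equation}\label{E:psi}
\psi_i:=\Omega^{d_1}\zAT(s_1,\ldots,s_{i-1})\qquad(1\leq i\leq r+1)
\end{equation}
are entire~\cite{AT09}. Let $\Res:K_\infty\to\FF_q$ extract the coefficient of $\theta^{-1}$. For an entire series $g=\sum g_kt^k$ and any $\alpha\in K_\infty$, put
\begin{equation}\label{E:pairing}
\langle g,\alpha\rangle:=\sum_{k\geq0}g_k\Res(\theta^k\alpha)\in\CC_\infty.
\end{equation}
These are all the $\FF_q$-weighted sums of the Taylor coefficients of $g$ at $t=0$. The weights are ultimately periodic exactly when $\alpha\in K$. The function $\be^*(\alpha):=\langle\Omega^{(-1)},\alpha\rangle$ is the adjoint exponential of~\cite[\S5.2]{ABP04}.

The second family lives at the finite places. Let $D_i:=\prod_{j=0}^{i-1}(\theta^{q^i}-\theta^{q^j})$, which is the product of the monic polynomials of degree $i$. The Carlitz exponential is $\sum z^{q^i}/D_i$, so the analogue of the Euler-type series $\sum_k(k!)^nz^k$ is
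\[
\cE_n(z):=\sum_{i\geq0}D_i^{\,n}z^{q^i}\qquad(n\in\NN).
\]
This is Thakur's hypergeometric series ${}_{n+1}F_0(1,\ldots,1;z)$ from~\cite{T95}. Its radius of convergence at $\infty$ is zero, but at every finite place $v$ it converges at least for $|z|_v\leq1$.

\subsection{Statement of the main results}
Let $M$ be a dual $t$-motive over $\oK$ with $\oK[t]$-basis $m_1,\ldots,m_r$, and let $\sigma$ act on $\CC_v$ by $z\mapsto z^{1/q}$. An \emph{adjoint point} of $M$ is a $\oK[\sigma]$-linear map
\[
x:M\longrightarrow\CC_v/\oK.
\]
We call $x$ \emph{local} if all the classes $x(t^jm_i)$ have representatives in a single finite extension of $K_v$. We say that $M$ is of \emph{Carlitz type with weights $n_1,\ldots,n_r\in\NN$} if the basis can be chosen so that
\begin{equation}\label{E:Carlitz type}
\sigma m_i\in(t-\theta)^{n_i}m_i+\sum_{n_j>n_i}\oK[t]\,m_j\qquad(1\leq i\leq r).
\end{equation}
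The dual $t$-motive attached to $\fs$ in~\cite{CGM21} is of Carlitz type with weights $d_1,\ldots,d_r$. Motives of Carlitz type are mixed in the sense of Definition~\ref{D:mixed}, as are those of Drinfeld modules. Our main theorem is the following.

\begin{theorem}\label{T:Main}
Let $v$ be any place of $K$, let $M$ be a mixed dual $t$-motive, and let $x$ be a local adjoint point of $M$. Let $b_1,\ldots,b_s\in M$, and let $x_i\in\CC_v$ represent $x(b_i)$.
\begin{enumerate}
\item The Zariski closure of $(x_1,\ldots,x_s)$ over $\oK$ is a translate of an algebraic subgroup of $\GG_a^s$.
\item Suppose that $M$ is of Carlitz type with weights prime to $p$. Then $\Ker x$ is a $\oK[t,\sigma]$-submodule of $M$. Moreover, $x_1,\ldots,x_s$ are algebraically independent over $\oK$ if and only if $b_1,\ldots,b_s$ are $\oK[\sigma]$-linearly independent in $M/\Ker x$.
\end{enumerate}
\end{theorem}

For each of the two families we compute $\Ker x$, and we obtain the next two theorems.

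\begin{theorem}\label{T:IntroAT}
Let $\fs\in\NN^r$ be an index such that $d_1,\ldots,d_r$ are prime to $p$. Let $\alpha_1,\ldots,\alpha_T$ be any elements of $K_\infty$ such that $1,\alpha_1,\ldots,\alpha_T$ are linearly independent over $K$. Then the $T(d_1+\cdots+d_r)$ numbers
\[
\langle t^j\psi_i,\alpha_\ell\rangle\qquad(1\leq i\leq r,\ \ 0\leq j<d_i,\ \ 1\leq\ell\leq T)
\]
are algebraically independent over $\oK$. The same holds for the $T$ numbers $\langle\psi_{r+1},\alpha_\ell\rangle$. In particular, if $\Omega^{d_1}\zAT(\fs)=\sum a_kt^k$ and $S$ is a set of non-negative integers, then $\sum_{k\in S}a_k$ is algebraic over $K$ if and only if $S$ is ultimately periodic.
\end{theorem}

For $\fs=(1)$, this shows that the transcendence degree of any finite set of values of $\be^*$ equals the dimension of the $K$-span of their arguments in $K_\infty/K$. It also gives the algebraic independence of the Lerch-type zeta values $\sum_a\Res(a\alpha_\ell)/a$ (Corollary~\ref{C:Lerch}).

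\begin{theorem}\label{T:IntroEuler}
Let $v$ be a finite place of $K$. Let $n_1,\ldots,n_T\in\NN$ be prime to $p$, and let $z_1,\ldots,z_T\in\oK$ be such that each $\cE_{n_\ell}(z_\ell)$ converges in $\CC_v$. Suppose that for each $n$, the $z_\ell$ with $n_\ell=n$ are linearly independent over $K$. Then the $n_1+\cdots+n_T$ numbers
\[
\cE_{n_\ell}(\theta^jz_\ell)\qquad(1\leq\ell\leq T,\ \ 0\leq j<n_\ell)
\]
are algebraically independent over $\oK$. In particular, $\sum_{i\geq0}D_i\in K_v$ is transcendental over $K$ for every finite place $v$.
\end{theorem}

\subsection{Some remarks}
\begin{enumerate}
\item To our knowledge, there is no prime $p$ for which $\sum n!\in\mathbb{Q}_p$ is known to be irrational. The classical results on Euler-type series exclude relations that hold at many primes at once; see~\cite{BCY04,MZ18,DHK25}. Over function fields, Thiery~\cite{Thi95} proved a Lindemann-Weierstrass theorem for Drinfeld modules, and values of Thakur's hypergeometric series at $\infty$ were studied in~\cite{TWYZ11,Har22}. At finite places, Matsuzuki~\cite{Mat26} proved algebraic independence results for Carlitz multiple polylogarithms.

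\item Algebraic independence of Taylor coefficients at $t=\theta$, and of hyperderivatives of periods, is studied in~\cite{Mau22,Mat24,MN26}. We do not settle the question of~\cite{CGM21} about the coefficients at $t=\theta$. Our method reaches a different class of numbers: the proof of Corollary~\ref{C:Lerch} shows that $\tilde\pi$ is transcendental over the values of $\be^*$.

\item The transcendence of a single value $\be^*(\alpha)$ can also be read off from Christol's theorem~\cite{Chr79} and the digit patterns noted in~\cite[\S5.2]{ABP04}. The point of Theorem~\ref{T:IntroAT} is algebraic independence, with no exceptional set of arguments. The corresponding statement for the Carlitz exponential at the points $\tilde\pi\alpha$ is false for $q=2$, since its values then fill an open subset of $K_\infty$.

\item The condition on $p$ cannot be dropped from Theorem~\ref{T:IntroAT}, because $\Omega^p$ is a series in $t^p$. We do not determine $\Ker x$ for general weights divisible by $p$. In Theorem~\ref{T:IntroEuler} nothing is lost, because $\cE_{pn}(z^p)=\cE_n(z)^p$.

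\item The proof of Theorem~\ref{T:Main}(1) adapts an idea from the Mordell-Lang problem in characteristic $p$. Abramovich and Voloch~\cite{AV92} descended subvarieties of ordinary abelian varieties to fields of $p^n$-th powers and studied them in the formal group; see also~\cite{Hr96,PZ03}. Derivations and Galois theory were used for transcendence in characteristic $p$ by Denis~\cite{De95} and Voloch~\cite{V96}. The Galois character in the proof of Theorem~\ref{T:Main}(2) goes back to Hayes~\cite{Hay74}. For adjoints of Drinfeld modules, see~\cite{Po96,Go96}.
\end{enumerate}

\subsection{Organization of the paper}
Section~\ref{S:motives} describes the completion of a mixed dual $t$-motive at $t=\infty$. In Section~\ref{S:relations} we deduce Theorem~\ref{T:Main} from a technical lemma, Lemma~\ref{L:technical}, and we record a Liouville inequality. The technical lemma does not involve $t$-motives, and its proof is postponed to Section~\ref{S:technical}. Sections~\ref{S:AT} and~\ref{S:Euler} prove Theorems~\ref{T:IntroAT} and~\ref{T:IntroEuler}, each as a special case of a result for all motives of Carlitz type with weights prime to $p$.

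\section{Dual $t$-motives at infinity}\label{S:motives}

\subsection{Notation and twisted polynomials}

\begin{tablesymb} In addition to the symbols of the introduction, we use the following.

\smallskip
\begin{tabular}{lcl}
$f$ & $=$ & the integer with $q=p^f$.\\
$A_+$ & $=$ & the set of monic elements of $A$.\\
$\oF$ & $=$ & the algebraic closure of $\FF_q$ in $\oK$.\\
$\tau_p,\ \tau,\ \sigma$ & $=$ & the operators $z\mapsto z^p$, $z\mapsto z^q$, $z\mapsto z^{1/q}$ on $\CC_v$.\\
$\oK[\tau^{\pm1}],\ \laurent{\oK}{\tau}$ & $=$ & twisted Laurent polynomials and series, with $\tau c=c^q\tau$.\\
$\EE$ & $=$ & the ring of entire series in $\power{\oK}{t}$ whose coefficients\\
 & & generate a finite extension of $K_\infty$.
\end{tabular}
\end{tablesymb}

Twisted rings in $\tau_p$ and in $\tau^k$ are defined in the same way, with $\tau=\tau_p^f$ and $\sigma=\tau^{-1}$. All modules are left modules. Since $\oK$ is perfect, the rings $\oK[\tau_p]$ and $\oK[\sigma]$ are left and right Euclidean. They are therefore noetherian, and finitely generated torsion-free modules over them are free. Since $\oK$ is algebraically closed, $\CC_v/\oK$ is a torsion-free $\oK[\tau_p^{\pm1}]$-module. We also use the standard fact that every closed subgroup of $\GG_a^d$ over $\oK$ is the zero set of additive polynomials.

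\subsection{Mixed dual $t$-motives}
Following~\cite[\S4.4]{ABP04}, a dual $t$-motive is a $\oK[t,\sigma]$-module $M$ which is free of finite rank over both $\oK[t]$ and $\oK[\sigma]$, and for which $t-\theta$ is nilpotent on $M/\sigma M$. Here $\sigma g=g^{(-1)}\sigma$ for $g\in\oK[t]$. We write $\bmm$ for the column of a $\oK[t]$-basis $m_1,\ldots,m_r$, and we define $\Phi$ by $\sigma\bmm=\Phi\bmm$. Whether an adjoint point is local does not depend on $\bmm$.

Put $M_\infty:=\laurent{\oK}{1/t}\otimes_{\oK[t]}M$, with its $1/t$-adic topology. Since $\det\Phi\neq0$, the operator $\sigma$ is bijective on $M_\infty$, and we denote its inverse by $\tau$. Thus $\tau\bmm=(\Phi^{(1)})^{-1}\bmm$.

\begin{definition}\label{D:mixed}
A $\oK[t,\sigma]$-module $P$, free of finite rank over $\oK[t]$, is \emph{pure of weight} $l/k$, with $k,l\in\NN$, if $P_\infty$ contains a $\power{\oK}{1/t}$-lattice $\Lambda$ with $\sigma^k\Lambda=t^l\Lambda$. A dual $t$-motive $M$ is \emph{mixed} if it has a filtration $0=M_0\subset\cdots\subset M_c=M$ by $\oK[t,\sigma]$-submodules whose successive quotients are pure of strictly decreasing weights.
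\end{definition}

Up to the sign of the weights, this is the notion of~\cite{HJ20}. A module defined by~\eqref{E:Carlitz type} is a mixed dual $t$-motive, and the elements $t^jm_i$ with $0\leq j<n_i$ form a $\oK[\sigma]$-basis of it. Indeed, this is clear for the Carlitz tensor power $C^{\otimes n}$, given by $\sigma m=(t-\theta)^nm$, and the general case follows by taking successive extensions.

\begin{example}
For an adjoint point $x$ of $C^{\otimes1}$, the classes $X_j:=x(t^jm)$ satisfy $X_{j+1}=\theta X_j+X_j^{1/q}$. So they form an orbit of the adjoint Carlitz module modulo $\oK$. The class $X_0$ is arbitrary. The point is local when the whole orbit stays in one local field, in spite of the repeated extraction of $q$-th roots.
\end{example}

\subsection{Two separably closed fields}
For an integer $h\geq0$, let $F$ be the separable closure of $K^{1/p^h}$ in $\oK$, and let $F_v\supset F$ be the separable closure of $K_v^{1/p^h}$ in $\CC_v$. A given finite extension of $K$, or of $K_v$, lies in $F$, or in $F_v$, once $h$ is large. We enlarge $h$ finitely many times without changing the notation.

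\begin{lemma}\label{L:fields}
The fields $F_v$ and $\oK$ are linearly disjoint over $F$, and $\bigcap_nF_v^{q^n}=\oF$.
\end{lemma}

\begin{proof}
Let $u$ be a uniformizer of $K^{1/p^h}$ at $v$. Then $\oK=\bigcup_nF(u^{1/p^n})$. The element $u$ is not a $p$-th power in $K_v^{1/p^h}$, and so it is not one in the separable extension $F_v$. Hence $u^{1/p^n}$ has degree $p^n$ over $F_v$, which proves the first assertion.

An element $z\in F_v$ lies in a finite separable extension $E$ of $K_v^{1/p^h}$. If $z^{1/q^n}\in F_v$, then this root is both separable and purely inseparable over $E$, so it lies in $E$. Since $E$ is a field of Laurent series over a finite field, only constants are $q^n$-th powers in $E$ for all $n$.
\end{proof}

\subsection{A basis at infinity}
The next lemma is the Dieudonn\'e-Manin decomposition of $M_\infty$. We include the proof because we need the decomposition over $F$, and not only over $\oK$.

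\begin{lemma}\label{L:basis}
Let $M$ be mixed and let $h$ be large. Then there are $k,l_1,\ldots,l_r\in\NN$ and a $\laurent{\oK}{1/t}$-basis $e_1,\ldots,e_r$ of $M_\infty$ such that
\begin{equation}\label{E:ei}
\sigma^ke_i=t^{l_i}e_i\qquad\text{and}\qquad e_i\in\bigoplus_j\laurent{F}{1/t}\,m_j.
\end{equation}
\end{lemma}

\begin{proof}
We may take $\bmm$ adapted to the filtration, and one $k$ that serves for all the pure quotients. By truncation, the lattice in each quotient has a basis with coordinates in $\oK[t,1/t]$. Choose $h$ so that $F$ contains the coefficients of these coordinates and of $\Phi$. Then $\tau$ preserves $\bigoplus_j\laurent{F}{1/t}m_j$.

Suppose that a basis as in~\eqref{E:ei} has been found for $(M_{i-1})_\infty$. Let $l/k$ be the weight of $M_i/M_{i-1}$, and put $\varphi:=t^l\tau^k$. On the chosen lattice basis of the quotient, $\varphi$ has a matrix $U$ that is invertible over $\power{F}{1/t}$. By Lang's theorem, the equation $P^{(k)}U=P$ has an invertible solution $P$ over $\power{\oK}{1/t}$. The successive coefficients of $P$ satisfy \'etale systems of equations, so they lie in $F$. Hence the quotient has a $\varphi$-fixed basis with coordinates in $\laurent{F}{1/t}$.

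Let $e'\in(M_i)_\infty$ be a lift of one of these basis vectors, again with coordinates in $\laurent{F}{1/t}$. Then $\varphi e'-e'\in(M_{i-1})_\infty$. On this subspace $\varphi^n$ tends to $0$, because there $\varphi e_j=t^{l-l_j}e_j$ with $l_j>l$. Therefore $\varphi^ne'$ converges. Its limit is the unique $\varphi$-fixed lift, and it has coordinates in $\laurent{F}{1/t}$.
\end{proof}

Fix a basis satisfying~\eqref{E:ei}. Put $d:=l_1+\cdots+l_r$, and let $\be$ be the column of the $d$ elements $t^{-j}e_i$ with $0\leq j<l_i$. Since $\tau^{kn}(t^{-j}e_i)=t^{-j-nl_i}e_i$, the space $M_\infty$ is a topological vector space over the skew field $\cD:=\laurent{\oK}{\tau^k}$, with basis $\be$. Let $\bb$ be the column of a $\oK[\sigma^k]$-basis of $M$.

\begin{lemma}\label{L:beta}
The column $\bb$ is a $\cD$-basis of $M_\infty$. Hence $\be=\beta\bb$ for some $\beta\in\GL_d(\cD)$.
\end{lemma}

\begin{proof}
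Let $\Lambda:=\bigoplus_i\power{\oK}{1/t}e_i$, which is also the $\power{\oK}{\tau^k}$-span of $\be$. Both $M\cap\Lambda$ and $M_\infty/(M+\Lambda)$ have finite dimension over $\oK$. So the $\cD$-vector space $M_\infty/\cD M$ is finitely generated over $\power{\oK}{\tau^k}$, and hence it is zero. Thus $\bb$ spans $M_\infty$.

Let $d'$ be the length of $\bb$, and choose $n_0$ such that the entries of $\bb$ lie in $\sigma^{kn_0}\Lambda$. The space $M\cap\sigma^{kn}\Lambda$ has dimension at most $nd+O(1)$ over $\oK$. It contains the entries of $\sigma^{kj}\bb$ for $0\leq j\leq n-n_0$, which are linearly independent. Letting $n\to\infty$ gives $d'\leq d$.
\end{proof}

\section{Algebraic relations at local adjoint points}\label{S:relations}

\subsection{Statement of the technical lemma}
A matrix over $\oK[\tau_p^{\pm1}]$ acts on columns with entries in $\CC_v$. For $\bx\in\CC_v^d$, we define the module of additive relations
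\[
\cH_0(\bx):=\bigl\{L\in\Mat_{1\times d}(\oK[\tau_p^{\pm1}])\ :\ L(\bx)\in\oK\bigr\},
\]
and we let $\cH(\bx)$ be its span in $\Mat_{1\times d}(\laurent{\oK}{\tau_p})$. Automorphisms of $\oK$ act on twisted series through their coefficients.

\begin{lemma}[Technical Lemma]\label{L:technical}
Let $\bx\in\CC_v^d$ and $\beta\in\GL_d(\laurent{\oK}{\tau})$. Suppose that there are matrices $\phi_n\in\Mat_d(\oK[\tau^{\pm1}])$, converging $\tau$-adically to $\beta$, such that
\begin{equation}\label{E:descent}
\phi_n(\bx)\in(F_v^{q^n})^d+\oK^d\qquad\text{for all }n.
\end{equation}
Then the following hold.
\begin{enumerate}
\item The Zariski closure of $\bx$ over $\oK$ is a translate of an algebraic subgroup of $\GG_a^d$.
\item The space $\cH(\bx)\beta^{-1}$ is stable under $\Aut(\oK/\oF)$.
\item $\cH(\bx)\cap\Mat_{1\times d}(\oK[\tau_p^{\pm1}])=\cH_0(\bx)$.
\end{enumerate}
\end{lemma}

\subsection{Proof of Theorem~\ref{T:Main}(1)}\label{SS:part1}
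Take $\be$, $\bb$ and $\beta$ as in Lemma~\ref{L:beta}, and let $\bx\in\CC_v^d$ represent $x(\bb)$. Since $x$ is local, we may enlarge $h$ so that $x(m)$ has a representative in $F_v$ for every $m\in\bigoplus_jF[t]m_j$.

The entries of $\sigma^{kn}\be$ are the elements $t^{nl_i-j}e_i$, so their coordinates lie in $\laurent{F}{1/t}$. Let $\bb_n$ be the column obtained by deleting the negative powers of $t$ from these coordinates. Its entries lie in $\bigoplus_jF[t]m_j$, so $x(\bb_n)$ has a representative in $F_v^d$. Write
\[
\bb_n=\sigma^{kn}\phi_n\bb,\qquad\phi_n\in\Mat_d(\oK[\tau^{\pm k}]).
\]
Applying $x$ gives $\phi_n(\bx)\equiv\tau^{kn}x(\bb_n)$ modulo $\oK^d$, which proves~\eqref{E:descent}. The entries of $\sigma^{kn}\be-\bb_n$ lie in a lattice that does not depend on $n$. Hence
\[
(\beta-\phi_n)\bb=\tau^{kn}(\sigma^{kn}\be-\bb_n)\longrightarrow0,
\]
that is, $\phi_n\to\beta$. By Lemma~\ref{L:technical}(1), the Zariski closure of $\bx$ is a translate of a subgroup.

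Finally, up to an algebraic vector, $(x_1,\ldots,x_s)$ is the image of $\bx$ under a matrix over $\oK[\sigma]$. Such a matrix defines a group homomorphism that is continuous for the Zariski topology over $\oK$. So the closure of $(x_1,\ldots,x_s)$ is also a translate of a subgroup. \qed

\subsection{Proof of Theorem~\ref{T:Main}(2)}
Let $M$ be given by~\eqref{E:Carlitz type}, with all $n_i$ prime to $p$.

\smallskip
\emph{Step 1: the Galois action at infinity.}
Choose $\omega=\sum_{j\geq0}c_jt^{-j}$ with $c_0=1$ and
\[
\omega^{(1)}=(1-\theta^q/t)\,\omega,\qquad\text{that is,}\qquad c_j^q-c_j=-\theta^qc_{j-1}\quad(j\geq1).
\]
The $c_j$ are separable over $K$. For $g\in\Aut(\oK/\oF K)$, the quotient $\chi(g):=g(\omega)/\omega$ is fixed by twisting. This defines a continuous character $\chi$ with values in $1+t^{-1}\power{\FF_q}{1/t}$.

At any place above $\infty$, the recursion shows that $c_j$ has valuation $-(1+q^{-1}+\cdots+q^{1-j})$, where $\theta$ has valuation $-1$. So $c_j$ has degree at least $q^{j-1}$ over $\oF K$. The reduction of $\chi$ modulo $t^{-j-1}$ therefore takes at least $q^{j-1}$ of the $q^j$ possible values. Hence the image of $\chi$ has index at most $q$, and $\chi$ maps open subgroups onto open subgroups.

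Modulo the $m_j$ of larger weight, we have $\sigma(\omega^{n_i}m_i)\equiv t^{n_i}\omega^{n_i}m_i$. By the proof of Lemma~\ref{L:basis}, there is a unique $e_i$ congruent to $\omega^{n_i}m_i$ with $\sigma e_i=t^{n_i}e_i$, and these $e_i$ satisfy~\eqref{E:ei} with $k=1$. We use this basis, together with $\bb=(t^jm_i)_{0\leq j<n_i}$, and we take $\beta$ and $\bx$ as in Sec.~\ref{SS:part1}.

Let $G$ be an open subgroup of $\Aut(\oK/\oF K)$ that fixes the coefficients of $\Phi$ and those of a finite set of generators of $\cH_0(\bx)$. It acts on $M_\infty$ through the coordinates with respect to $\bmm$. This action is continuous, commutes with $\sigma$, and fixes $\bb$. By the uniqueness of $e_i$,
\begin{equation}\label{E:Galois}
g(e_i)=\chi(g)^{n_i}e_i\qquad(g\in G).
\end{equation}

\smallskip
\emph{Step 2: the additive relations are stable under $\FF_q[t]$.}
Put
\[
N:=\oK[\tau_p^{\pm1}]\otimes_{\oK[\sigma]}M\ \subset\ N_\infty:=\laurent{\oK}{\tau_p}\otimes_{\laurent{\oK}{\tau}}M_\infty.
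\]
Both modules have basis $\bb$, and the action of $G$ extends to them. The map $x$ extends linearly to $N$, with kernel $\cK:=\cH_0(\bx)\bb$. Put
\[
\cK_\infty:=\cH(\bx)\bb=\cH(\bx)\beta^{-1}\be.
\]
This space is $G$-stable by the choice of $G$, and $\cK=\cK_\infty\cap N$ by Lemma~\ref{L:technical}(3).

Let $\Sigma$ be the set of weights. An element $\gamma=(\gamma_n)_{n\in\Sigma}$ of the ring $\laurent{\FF_q}{1/t}^\Sigma$ acts $\laurent{\oK}{1/t}$-linearly on $M_\infty$ by $e_i\mapsto\gamma_{n_i}e_i$. This action commutes with $\sigma$, so it extends to a $\laurent{\oK}{\tau_p}$-linear action on $N_\infty$. Let $\cR$ be the subring of those $\gamma$ with $\gamma\cK_\infty\subset\cK_\infty$.

Let $g\in G$ and $L\in\cH(\bx)\beta^{-1}$. By Lemma~\ref{L:technical}(2), the element $g^{-1}(L)\,\be$ lies in $\cK_\infty$. Applying $g$ shows that $L\,g(\be)$ lies in $\cK_\infty$. By~\eqref{E:Galois}, this means that
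\[
(u^n)_{n\in\Sigma}\in\cR\qquad\text{for all $u$ in the open set }\chi(G).
\]
Consider the polynomial map
\[
\chi(G)^\Sigma\longrightarrow\cR,\qquad(u_j)_j\longmapsto\Bigl(\sum_ju_j^n\Bigr)_{n\in\Sigma}.
\]
Its Jacobian determinant is $\bigl(\prod_{n\in\Sigma}n\bigr)\det(u_j^{n-1})$. This is a nonzero polynomial, since the elements of $\Sigma$ are distinct and prime to $p$. By the inverse function theorem over $\laurent{\FF_q}{1/t}$, the ring $\cR$ contains a nonempty open set, and hence a neighborhood of $0$.

Let $a\in\FF_q[t]$, embedded diagonally. For large $c$, both $t^{-c}$ and $t^{-c}a$ lie in $\cR$. The operator $t^{-c}$ is injective on $\cK_\infty$, which has finite dimension over $\laurent{\oK}{\tau_p}$, so it is bijective there. Hence $a\in\cR$. Since $a$ acts as $1\otimes a$, it preserves $N$, and so it preserves $\cK$. In particular $\Ker x=\cK\cap M$ is stable under $t$.

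\smallskip
\emph{Step 3: conclusion.}
Put $M[\tau]:=\bigcup_n\tau^nM$, so that $N=\bigoplus_{j=0}^{f-1}\tau_p^jM[\tau]$. For $c\in\FF_q$, the operator $1\otimes c$ acts on the $j$-th summand as the scalar $c^{p^j}$. These scalars are distinct when $c$ generates $\FF_q$ over $\FF_p$. By Step 2, $\cK$ is therefore the direct sum of its intersections with the summands.

Suppose that $x_1,\ldots,x_s$ are algebraically dependent. By part (1), there are $L_i\in\oK[\tau_p]$, not all zero, with $\sum_iL_i(x_i)\in\oK$. Thus $\sum_iL_ib_i\in\cK$. Write $L_i=\sum_{j<f}\tau_p^jL_{ij}$ with $L_{ij}\in\oK[\tau]$. Then $\sum_iL_{ij}b_i\in\cK$ for every $j$. Choose $j$ such that some $L_{ij}$ is nonzero, and multiply by a large power of $\sigma$. We obtain a nontrivial $\oK[\sigma]$-linear relation among the $b_i$ modulo $\Ker x$. Conversely, applying $x$ and a power of $\tau$ to such a relation gives a nontrivial polynomial relation among the $x_i$. \qed

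\subsection{A Liouville inequality}
Once $\Ker x$ is known to be stable under $t$, the following estimate is enough to compute it in both applications.

\begin{lemma}\label{L:Liouville}
Let $\bz_0,\bz_1,\ldots\in\oK^s$ satisfy a recursion
\[
\bz_{j+1}=\sum_{l\geq0}B_l\,\bz_j^{(-l)}+\sum_i\eta_i^{\,j}\,\ba_i,
\]
where both sums are finite, and $B_l\in\Mat_s(\oK)$, $\eta_i\in\oK$ and $\ba_i\in\oK^s$ do not depend on $j$. Then there is a constant $C$ with the following property. If $\bu_0,\ldots,\bu_J$ are rows over $A$ with entries of degree at most $\delta$, and if $z:=\sum_{j\leq J}\bu_j\bz_j$ is nonzero, then
\[
\log|z|_v\geq-C(J+\delta+1).
\]
\end{lemma}

\begin{proof}
Consider the finite set consisting of $1$, $\theta$, the $\eta_i$, and the entries of $\bz_0$, $B_l$ and $\ba_i$. Let $E$ be the finite extension of $K$ that it generates. All the $\bz_j$ have entries in the perfect closure of $E$. Every normalized absolute value $|\cdot|_w$ of $E$ extends uniquely to the perfect closure, where the product formula still holds.

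Let $c_w\geq0$ be the maximum of $\log|\cdot|_w$ on the finite set above. Almost all $c_w$ vanish. By induction on $j$, every entry $y$ of $\bz_j$ satisfies $\log|y|_w\leq(j+1)c_w$, because taking $q$-th roots preserves such a bound. Hence $\log|z|_w\leq(J+\delta+1)c_w$ for all $w$, and the product formula gives the claim.
\end{proof}

\section{Proof of the technical lemma}\label{S:technical}

Let $V$ be the Zariski closure of $\bx$. We will show that, in the formal coordinates given by $\beta$, the germ of $V-\bx$ at the origin is defined over $F_v^{q^n}$ for every $n$. It is then defined over $\oF$, so it does not depend on the generic point $\bx$ of $V$.

\subsection{A normalization}
We first reduce to the case $\beta\in\GL_d(\power{\oK}{\tau})$. Row operations over $\power{\oK}{\tau}$ bring $\beta$ into upper triangular form with diagonal entries $\tau^{a_1},\ldots,\tau^{a_d}$. For $j=2,\ldots,d$ in turn, we subtract multiples of the $j$-th row to remove all terms of order at least $a_j$ from the entries above $\tau^{a_j}$. This gives $\beta=\beta_0B$ with $\beta_0\in\GL_d(\power{\oK}{\tau})$ and $B\in\GL_d(\oK[\tau^{\pm1}])$.

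The matrix $B$ defines an additive bijection of $\CC_v^d$, which is a homeomorphism for the Zariski topology over $\oK$. Moreover $\cH_0(B\bx)=\cH_0(\bx)B^{-1}$. So replacing $(\bx,\phi_n,\beta)$ by $(B\bx,\phi_nB^{-1},\beta_0)$ changes neither the hypothesis nor the conclusions.

From now on $\beta\in\GL_d(\power{\oK}{\tau})$. We consider only those $n$ for which $\phi_n\equiv\beta$ modulo $\tau$. For such $n$, the matrix $\phi_n$ lies in $\Mat_d(\oK[\tau])$ and has invertible constant term.

\subsection{Descent of the formal germ}
Let $V$ and $V_n$ be the Zariski closures over $\oK$ of $\bx$ and $\phi_n(\bx)$. They are irreducible, $\phi_n(V)\subset V_n$, and $\dim V_n\leq\dim V$. Over $\CC_v$ we put
\[
W:=V-\bx,\qquad W_n:=V_n-\phi_n(\bx).
\]
Since $\phi_n$ is additive, $\phi_n(W)\subset W_n$. The origin is a smooth point of $W$ and of $W_n$, because a generic point does not lie in the singular locus. Let $Y=(Y_1,\ldots,Y_d)$, and let $R:=\power{\CC_v}{Y}$, with maximal ideal $\fm$. Let $I$ and $I_n$ be the ideals of $R$ generated by the polynomials that vanish on $W$ and on $W_n$.

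\begin{lemma}\label{L:In}
The ideal $I_n$ is generated by polynomials with coefficients in $F_v^{q^n}$.
\end{lemma}

\begin{proof}
By~\eqref{E:descent}, we can write $\phi_n(\bx)=\bz+\ba$ with $\bz\in(F_v^{q^n})^d$ and $\ba\in\oK^d$. Applying the automorphism $\tau^n$ of $\CC_v$ to Lemma~\ref{L:fields}, we see that $F_v^{q^n}$ and $\oK$ are linearly disjoint over $F^{q^n}$. Hence the ideal of $\bz$ in $\oK[Y]$ is generated by polynomials $P$ over $F^{q^n}$. This ideal remains prime in $\CC_v[Y]$, since $\oK$ is algebraically closed. So the polynomials $P(Y+\bz)$ generate the ideal of $W_n$.
\end{proof}

Substitution of $\phi_n(Y)$ or $\beta(Y)$ for $Y$ defines automorphisms $\phi_n^*$ and $\beta^*$ of $R$. Put $J:=(\beta^*)^{-1}(I)$.

\begin{lemma}\label{L:J}
The ideal $J$ is stable under every field automorphism of $\CC_v$ over $\oF$, acting on coefficients.
\end{lemma}

\begin{proof}
We have $\phi_n^*(I_n)\subset I$, so $\phi_n^*$ induces a surjection $R/I_n\to R/I$. These rings are regular, of dimensions $\dim V_n$ and $\dim V$. A proper quotient of the domain $R/I_n$ has dimension less than $\dim V_n\leq\dim V$. So the surjection is an isomorphism, and $I_n=(\phi_n^*)^{-1}(I)$.

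Fix $c\in\NN$. For large $n$, the maps $\phi_n^*$ and $\beta^*$ agree on $R/\fm^c$, so $J$ and $I_n$ have the same image in $R/\fm^c$. Consider the reduced echelon basis of this image, with respect to a fixed ordering of the monomials. By Lemma~\ref{L:In}, its coefficients lie in $F_v^{q^n}$ for all large $n$. By Lemma~\ref{L:fields}, they lie in $\oF$. Thus $J+\fm^c$ is stable for every $c$, and so is $J=\bigcap_c(J+\fm^c)$.
\end{proof}

\subsection{Conclusion}
The series $\beta$ has coefficients in $\oK$. By Lemma~\ref{L:J}, the ideal $I=\beta^*(J)$ is therefore stable under $\Aut(\CC_v/\oK)$. Since $W$ is irreducible and contains the origin, its ideal is $I\cap\CC_v[Y]$. The fixed field of $\Aut(\CC_v/\oK)$ is $\oK$, so $W$ is defined over $\oK$.

It follows that the closed set $\{\by:\by+W\subset V\}$ is defined over $\oK$. It contains $\bx$, so it contains $V$; that is, $V+W\subset V$. For $\by\in V(\oK)$, comparing dimensions gives $\by+W=V$. Hence $W+W\subset W$. As the characteristic is positive, $W$ is a subgroup. This proves (1).

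A row $L$ lies in $\cH_0(\bx)$ if and only if it is constant on $V$, that is, if and only if it vanishes on $W$. The rows over $\oK[\tau_p]$ with this property form a submodule of $\Mat_{1\times d}(\oK[\tau_p])$ with torsion-free quotient, and hence a direct summand. So there is $U\in\GL_d(\oK[\tau_p])$ whose first rows $L_1,\ldots,L_c$ form a basis of this submodule. They also form a basis of $\cH_0(\bx)$ over $\oK[\tau_p^{\pm1}]$, and of $\cH(\bx)$ over $\laurent{\oK}{\tau_p}$. Expanding a row in terms of the rows of $U$ gives (3).

Since $W$ is the zero set of additive polynomials, it is the coordinate subspace $L_1=\cdots=L_c=0$ in the coordinates $U(Y)$. So an additive power series over $\oK$ lies in $I$ exactly when it lies in the $\power{\oK}{\tau_p}$-span of $L_1,\ldots,L_c$. Consequently $\cH(\bx)\beta^{-1}$ is spanned by the additive power series over $\oK$ that lie in $J$. Every element of $\Aut(\oK/\oF)$ extends to a field automorphism of $\CC_v$, so (2) follows from Lemma~\ref{L:J}. \qed

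\section{Sums of Taylor coefficients of Anderson-Thakur series}\label{S:AT}

\subsection{Solutions of Frobenius difference equations}
In this section $v=\infty$. The pairing~\eqref{E:pairing} vanishes for $\alpha\in A$, and it satisfies
\begin{equation}\label{E:rules}
\langle g^{(-1)},\alpha\rangle=\langle g,\alpha\rangle^{1/q},\qquad
\langle a(t)g,\alpha\rangle=\langle g,a(\theta)\alpha\rangle\quad(a\in\FF_q[t]).
\end{equation}

\begin{lemma}\label{L:nondegenerate}
Let $1,\alpha_1,\ldots,\alpha_T\in K_\infty$ be linearly independent over $K$, and let $g_1,\ldots,g_T$ be entire. If $\sum_\ell\langle t^jg_\ell,\alpha_\ell\rangle=0$ for all $j\geq0$, then all $g_\ell$ are zero.
\end{lemma}

\begin{proof}
We work in the quotient field of the domain of Laurent series that converge on $1<|t|_\infty<\infty$. Twisting is an automorphism of this field. It fixes the series $\hat\alpha_\ell:=\sum_{k\geq0}\Res(\theta^k\alpha_\ell)t^{-k-1}$, and $1,\hat\alpha_1,\ldots,\hat\alpha_T$ are linearly independent over $\FF_q(t)$. The number $\langle t^jg,\alpha_\ell\rangle$ is the coefficient of $t^{-j-1}$ in $g\hat\alpha_\ell$. So the hypothesis says that $\sum_\ell g_\ell\hat\alpha_\ell$ is entire.

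If some $g_\ell$ is nonzero, then $1,\hat\alpha_1,\ldots,\hat\alpha_T$ are linearly dependent over the field of quotients of entire series. Take a shortest relation, with one coefficient equal to $1$. Subtracting its twist shows that all its coefficients are fixed by twisting. A quotient of entire series that is fixed by twisting lies in $\FF_q(t)$ by~\cite[Lem.~3.3.2]{P08}. This is a contradiction.
\end{proof}

\begin{theorem}\label{T:sums}
Let $\Phi$ define a dual $t$-motive $M$ of Carlitz type with weights prime to $p$, and let $\psi\in\EE^r$ satisfy $\psi^{(-1)}=\Phi\psi$. Let $g_1,\ldots,g_s$ be $\oK[t]$-linear combinations of the entries of $\psi$, such that the twists $g_i^{(-j)}$ with $1\leq i\leq s$ and $j\geq0$ are linearly independent over $\oK$. Let $1,\alpha_1,\ldots,\alpha_T\in K_\infty$ be linearly independent over $K$. Then the $sT$ numbers $\langle g_i,\alpha_\ell\rangle$ are algebraically independent over $\oK$.
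\end{theorem}

\begin{proof}
Sending $\bmm$ to $\psi$ defines a $\oK[t,\sigma]$-linear map $\iota:M\to\EE$, where $\sigma g:=g^{(-1)}$. By~\eqref{E:rules}, the map
\[
\tilde x:M^{\oplus T}\longrightarrow\CC_\infty,\qquad(b_\ell)_\ell\longmapsto\sum_\ell\langle\iota(b_\ell),\alpha_\ell\rangle
\]
is $\oK[\sigma]$-linear. Its reduction $x$ modulo $\oK$ is an adjoint point of $M^{\oplus T}$, and it is local by the definition of $\EE$. By Theorem~\ref{T:Main}(2), it suffices to show that $\Ker x=(\Ker\iota)^{\oplus T}$. One inclusion is clear.

Let $\bn$ be a finite column of generators of $\Ker x$ over $\oK[\sigma]$. By Theorem~\ref{T:Main}(2), we have $t\bn=\sum_lB_l\sigma^l\bn$ for some matrices $B_l$ over $\oK$. So the vectors $\bz_j:=\tilde x(t^j\bn)$ are algebraic, and $\bz_{j+1}=\sum_lB_l\bz_j^{(-l)}$.

For each $n\in\NN$, linear algebra over $\FF_q$ gives a nonzero $a\in\FF_q[t]$ of degree at most $Tn$ such that
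\[
\Res\bigl(\theta^ka(\theta)\alpha_\ell\bigr)=0\qquad(0\leq k<n,\ \ 1\leq\ell\leq T).
\]
By~\eqref{E:rules}, each entry of $\tilde x(a\bn)$ is then an $\FF_q$-weighted sum of Taylor coefficients, of index at least $n$, of finitely many fixed entire series. So for every $C'>0$, these entries have absolute value at most $e^{-C'n}$ once $n$ is large. By Lemma~\ref{L:Liouville}, a nonzero entry has absolute value at least $e^{-C(Tn+1)}$. Hence $\tilde x(a\bn)=0$ for large $n$.

Since $a$ is central, $\tilde x$ vanishes on $a\Ker x$. For $b=(b_\ell)\in\Ker x$, we therefore have $\tilde x(t^jab)=0$ for all $j\geq0$. Lemma~\ref{L:nondegenerate} gives $a\,\iota(b_\ell)=0$, and so $\iota(b_\ell)=0$, for every $\ell$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:IntroAT}}
Put $\cL_0:=1$ and $\cL_i:=\Omega^{s_1+\cdots+s_i}\zAT(s_1,\ldots,s_i)$. By~\cite[\S2.5]{AT09}, these series are entire and satisfy
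\begin{equation}\label{E:L}
\cL_i=\cL_i^{(1)}+\Omega^{s_i}H_{s_i-1}\cL_{i-1}^{(1)}.
\end{equation}
With $d_{r+1}:=0$, the series~\eqref{E:psi} are $\psi_i=\Omega^{d_i}\cL_{i-1}$. Since $\Omega^{(-1)}=(t-\theta)\Omega$, we obtain $\psi_1^{(-1)}=(t-\theta)^{d_1}\psi_1$ and
\begin{equation}\label{E:ATsystem}
\psi_{i+1}^{(-1)}=(t-\theta)^{d_{i+1}}\psi_{i+1}+H_{s_i-1}^{(-1)}(t-\theta)^{d_i}\psi_i\qquad(1\leq i\leq r).
\end{equation}
By~\cite[Prop.~3.1.3]{ABP04}, if $\Phi$ is a matrix over $\oK[t]$ with $\det\Phi(0)\neq0$, then every solution of $\psi^{(-1)}=\Phi\psi$ that converges on the closed unit disc has entries in $\EE$. So all $\psi_i$ lie in $\EE$. The equations for $\psi_1,\ldots,\psi_r$ define a dual $t$-motive $M$ of Carlitz type with weights $d_1>\cdots>d_r$.

We claim that $\psi_1,\ldots,\psi_r$ are linearly independent over $\oK[t]$. As in~\cite{C14}, we evaluate~\eqref{E:L} at the simple zeros $\theta^{q^n}$ of $\Omega$, where $n\geq1$. This gives $\cL_i(\theta^{q^n})=\cL_i(\theta)^{q^n}$. The right side is nonzero, because multiple zeta values do not vanish~\cite{T09}. Hence $\psi_i$ vanishes to order exactly $d_i$ at each $\theta^{q^n}$. These orders are distinct, and a nonzero polynomial vanishes at only finitely many of the points. The claim follows.

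So the $\oK[t]$-span of $\psi_1,\ldots,\psi_r$ is isomorphic to $M$, and the $t^j\psi_i$ with $0\leq j<d_i$ form a $\oK[\sigma]$-basis of it. Theorem~\ref{T:sums} gives the first assertion.

Next put $y_\ell:=\langle\psi_{r+1},\alpha_\ell\rangle$ and $g:=H_{s_r-1}^{(-1)}(t-\theta)^{d_r}\psi_r$. By~\eqref{E:ATsystem}, we have $y_\ell^{1/q}-y_\ell=\langle g,\alpha_\ell\rangle$. Since $g$ is a nonzero element of a free $\oK[\sigma]$-module, Theorem~\ref{T:sums} shows that the $\langle g,\alpha_\ell\rangle$ are algebraically independent. Hence so are the $y_\ell$.

For the last assertion, take $\alpha:=\sum_{k\in S}\theta^{-k-1}$. If $S$ is not ultimately periodic, then $\alpha\notin K$, and $\langle\psi_{r+1},\alpha\rangle$ is transcendental by the above. Otherwise $a(\theta)\alpha\in A$ for some nonzero $a\in\FF_q[t]$. Let $P$ be the $\oK[t]$-span of $\psi_1,\ldots,\psi_{r+1}$. The $\oK[\sigma]$-linear map $\langle\cdot,\alpha\rangle$ factors through $P/aP$. This module has finite dimension over $\oK$, so it is a torsion $\oK[\sigma]$-module, and all values of the map are algebraic. \qed

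\begin{example}
Let $\ell_q(n)$ be the sum of the base $q$ digits of $n$. Since $(1-X)^{q-1}=1+X+\cdots+X^{q-1}$, we have
\[
\Omega^{q-1}=-\theta^{-q}\sum_{n\geq0}t^{\ell_q(n)}\theta^{-qn}.
\]
Take $\fs=(q-1)$, and let $S$ be any set that is not ultimately periodic, such as the set of primes. Then the $q-1$ series
\[
\sum_{\ell_q(n)+j\in S}\theta^{-n}\qquad(0\leq j<q-1)
\]
are algebraically independent over $K$.
\end{example}

\subsection{The adjoint exponential and Lerch zeta values}
The maps $a\mapsto\Res(a\alpha)$ with $\alpha\in K_\infty$ are all the $\FF_q$-linear maps $A\to\FF_q$. So the series
\[
\zeta_A(1;\alpha):=\sum_{a\in A_+}\frac{\Res(a\alpha)}{a}
\]
is an analogue of the Lerch series $\sum e^{2\pi in\alpha}/n$.

\begin{corollary}\label{C:Lerch}
Let $\alpha_1,\ldots,\alpha_T\in K_\infty$.
\begin{enumerate}
\item The transcendence degree of $\oK(\be^*(\alpha_1),\ldots,\be^*(\alpha_T))$ over $\oK$ is the dimension of the $K$-span of $\alpha_1,\ldots,\alpha_T$ in $K_\infty/K$.
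\item If this dimension is $T$, then $\tilde\pi,\zeta_A(1;\alpha_1),\ldots,\zeta_A(1;\alpha_T)$ are algebraically independent over $\oK$.
\end{enumerate}
\end{corollary}

\begin{proof}
The function $\be^*$ is additive and vanishes on $A$. The module $\oK[t]\Omega$ is free of rank one over $\oK[\sigma]$. So for nonzero $a\in A$, the numbers $\be^*(a\alpha)$ and $\be^*(\alpha)$ generate fields with the same algebraic closure over $\oK$. This gives the upper bound in (1). The lower bound is Theorem~\ref{T:IntroAT} for $\fs=(1)$.

Pellarin~\cite{Pe12} proved that $\sum_{a\in A_+}a(t)/a=\tilde\pi\Omega$, where the sum converges uniformly on the closed unit disc. Hence $\zeta_A(1;\alpha)=\tilde\pi\langle\Omega,\alpha\rangle$. Put $X_{\ell,j}:=\langle t^j\Omega,\alpha_\ell\rangle$, and let $E$ be the field that these numbers generate over $K$, inside the separable closure of $K_\infty$. By (1), $E$ has transcendence degree $T$ over $K$. It remains to show that $\tilde\pi$ is transcendental over $E$.

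We have $X_{\ell,j}=(X_{\ell,j+1}-\theta X_{\ell,j})^q$, so $E=E^{q^n}[\theta]$ for all $n$. The hyperderivatives $\partial_\theta^j$ with $j<q^n$ are linear over $q^n$-th powers. Hence $E$ is stable under all hyperderivatives, and so is every separable algebraic extension of $E$. If $\tilde\pi$ were algebraic over $E$, then some $\tilde\pi^{p^c}$ would be separable over $E$. Its hyperderivatives include all the $(\partial_\theta^j\tilde\pi)^{p^c}$, which would then be algebraic over $E$. This contradicts Maurischat's theorem~\cite{Mau22} that the $\partial_\theta^j\tilde\pi$ with $j\geq0$ are algebraically independent over $K$.
\end{proof}

\section{Euler series at finite places}\label{S:Euler}

\subsection{The Euler series of a dual $t$-motive}
In this section $v$ is the finite place given by an irreducible $\wp\in A_+$. Let $M$ be a dual $t$-motive, and let $\lambda:M\to\oK$ be a $\oK$-linear map with $\lambda(tm)=\theta^q\lambda(m)$. Such a map is determined by the vector $\lambda(\bmm)\in\oK^r$, which can be chosen freely. Put
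\[
y_i:=\theta^{q^{i+1}},\qquad u_i(m):=\lambda(\sigma^im)^{q^i}\qquad(i\geq0).
\]
For $g\in\oK[t]$, the definitions give
\begin{equation}\label{E:ui}
\begin{gathered}
u_i(gm)=g(y_i)u_i(m),\qquad u_i(\sigma m)^q=u_{i+1}(m),\\
u_i(\bmm)=\bigl(\Phi^{(1)}\cdots\Phi^{(i)}\bigr)\big|_{t=y_i}\,\lambda(\bmm)^{(i)}.
\end{gathered}
\end{equation}
We assume that $u_i(\bmm)\to0$ in $\CC_v^r$. Since $|y_i|_v\leq1$, the series
\[
\cE_\lambda(m):=\sum_{i\geq0}u_i(m)
\]
then converges for every $m\in M$. It is $\oK$-linear in $m$, and
\begin{equation}\label{E:Esigma}
\cE_\lambda(\sigma^lm)=\Bigl(\cE_\lambda(m)-\sum_{i<l}u_i(m)\Bigr)^{1/q^l}.
\end{equation}
So the reduction $x_\lambda$ of $\cE_\lambda$ modulo $\oK$ is an adjoint point of $M$. By~\eqref{E:ui}, all the vectors $u_i(t^j\bmm)$ have entries in one finite extension of $K$. Their sums lie in its completion, so $x_\lambda$ is local.

\begin{theorem}\label{T:Euler}
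Suppose that $M$ is of Carlitz type with weights prime to $p$. Put
\[
M_\lambda:=\{m\in M\ :\ u_i(m)=0\text{ for all large }i\}.
\]
Then $\Ker x_\lambda=M_\lambda$. Consequently, $\cE_\lambda(b_1),\ldots,\cE_\lambda(b_s)$ are algebraically independent over $\oK$ if and only if $b_1,\ldots,b_s$ are $\oK[\sigma]$-linearly independent in $M/M_\lambda$.
\end{theorem}

\begin{proof}
Clearly $M_\lambda\subset\Ker x_\lambda$. Let $m\in\Ker x_\lambda$, and let $\bn$ be a finite column of generators of $\Ker x_\lambda$ over $\oK[\sigma]$ that includes $m$. By Theorem~\ref{T:Main}(2), we can write $t\bn=\sum_lB_l\sigma^l\bn$. By~\eqref{E:Esigma}, the algebraic vectors $\bz_j:=\cE_\lambda(t^j\bn)$ satisfy
\[
\bz_{j+1}=\sum_lB_l\Bigl(\bz_j-\sum_{i<l}y_i^{\,j}u_i(\bn)\Bigr)^{(-l)}.
\]
This recursion has the form required in Lemma~\ref{L:Liouville}. Let $C$ be the resulting constant.

Suppose that $u_k(m)\neq0$. For $n\in\NN$, put
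\[
w_n:=\cE_\lambda\Bigl(\wp(t)^n\prod_{l<k}(t-y_l)\cdot m\Bigr)
=\sum_{i\geq k}\wp^{\,nq^{i+1}}\prod_{l<k}(y_i-y_l)\cdot u_i(m).
\]
We keep $k$ fixed and let $n\to\infty$. The term $i=k$ eventually dominates, so $w_n\neq0$ and
\[
\log|w_n|_v=nq^{k+1}\log|\wp|_v+O(1).
\]
On the other hand, $w_n$ is a linear combination of the $\cE_\lambda(t^jm)$ with $j\leq n\deg\wp+k$. The coefficients lie in $A$, and their degrees are bounded independently of $n$. So Lemma~\ref{L:Liouville} gives
\[
\log|w_n|_v\geq-Cn\deg\wp+O(1).
\]
Hence $q^{k+1}\log(1/|\wp|_v)\leq C\deg\wp$. Since $C$ does not depend on $k$, this bounds $k$, and so $m\in M_\lambda$. The last assertion is now Theorem~\ref{T:Main}(2).
\end{proof}

\subsection{Proof of Theorem~\ref{T:IntroEuler}}
Take $M:=\bigoplus_\ell C^{\otimes n_\ell}$, with $\sigma m_\ell=(t-\theta)^{n_\ell}m_\ell$, and put $\lambda(m_\ell):=z_\ell^q$. Since $\prod_{j=1}^i(y_i-\theta^{q^j})=D_i^q$, formula~\eqref{E:ui} gives
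\[
u_i(m_\ell)=\bigl(D_i^{\,n_\ell}z_\ell^{q^i}\bigr)^q,\qquad\cE_\lambda(t^jm_\ell)=\cE_{n_\ell}(\theta^jz_\ell)^q.
\]
The $t^jm_\ell$ with $0\leq j<n_\ell$ form a $\oK[\sigma]$-basis of $M$. By Theorem~\ref{T:Euler}, it suffices to show that the $\oK[t,\sigma]$-submodule $M_\lambda$ is zero.

Suppose not, and choose a nonzero $m=\sum_\ell g_\ell m_\ell\in M_\lambda$ with as few nonzero coefficients as possible. We may assume that $g_1\neq0$. The element
\[
g_1\,\sigma m-g_1^{(-1)}(t-\theta)^{n_1}m
\]
of $M_\lambda$ has fewer nonzero coefficients, so it vanishes. With $a_\ell:=g_\ell/g_1$, this says that
\[
a_\ell^{(-1)}(t-\theta)^{n_\ell}=a_\ell\,(t-\theta)^{n_1}\qquad\text{for all }\ell.
\]
If $a_\ell\neq0$, comparing degrees gives $n_\ell=n_1$, and then $a_\ell\in\FF_q(t)$. Therefore
\[
u_i(m)=g_1(y_i)\,D_i^{\,qn_1}\Bigl(\sum_{n_\ell=n_1}a_\ell(\theta)z_\ell\Bigr)^{q^{i+1}}.
\]
The sum in parentheses is nonzero, because $a_1=1$ and the $z_\ell$ that occur are linearly independent over $K$. Also $g_1(y_i)\neq0$ for large $i$. This contradicts $m\in M_\lambda$. \qed

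\begin{thebibliography}{TWYZ11}

\bibitem[AV92]{AV92} D. Abramovich and J. F. Voloch, \textit{Toward a proof of the Mordell-Lang conjecture in characteristic $p$}, Internat. Math. Res. Notices (1992), no. 5, 103--115.

\bibitem[ABP04]{ABP04} G. W. Anderson, W. D. Brownawell and M. A. Papanikolas, \textit{Determination of the algebraic relations among special $\Gamma$-values in positive characteristic}, Ann. of Math. (2) \textbf{160} (2004), 237--313.

\bibitem[AT90]{AT90} G. W. Anderson and D. S. Thakur, \textit{Tensor powers of the Carlitz module and zeta values}, Ann. of Math. (2) \textbf{132} (1990), 159--191.

\bibitem[AT09]{AT09} G. W. Anderson and D. S. Thakur, \textit{Multizeta values for $\FF_q[t]$, their period interpretation, and relations between them}, Int. Math. Res. Not. (2009), no. 11, 2038--2055.

\bibitem[BCY04]{BCY04} D. Bertrand, V. Chirskii and J. Yebbou, \textit{Effective estimates for global relations on Euler-type series}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{13} (2004), 241--260.

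\bibitem[C14]{C14} C.-Y. Chang, \textit{Linear independence of monomials of multizeta values in positive characteristic}, Compos. Math. \textbf{150} (2014), 1789--1808.

\bibitem[CGM21]{CGM21} C.-Y. Chang, N. Green and Y. Mishiba, \textit{Taylor coefficients of Anderson-Thakur series and explicit formulae}, Math. Ann. \textbf{379} (2021), 1425--1474.

\bibitem[Chr79]{Chr79} G. Christol, \textit{Ensembles presque p\'eriodiques $k$-reconnaissables}, Theoret. Comput. Sci. \textbf{9} (1979), 141--145.

\bibitem[DHK25]{DHK25} S. David, N. Hirata-Kohno and M. Kawashima, \textit{Linear independence of values of hypergeometric functions and arithmetic Gevrey series}, arXiv:2511.06534.

\bibitem[De95]{De95} L. Denis, \textit{Ind\'ependance alg\'ebrique et exponentielle de Carlitz}, Acta Arith. \textbf{69} (1995), 75--89.

\bibitem[Go96]{Go96} D. Goss, \textit{Basic structures of function field arithmetic}, Springer, Berlin, 1996.

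\bibitem[Har22]{Har22} R. Harada, \textit{On the period interpretation for some special values of Thakur hypergeometric functions}, arXiv:2205.00649.

\bibitem[HJ20]{HJ20} U. Hartl and A.-K. Juschka, \textit{Pink's theory of Hodge structures and the Hodge conjecture over function fields}, in: $t$-motives: Hodge structures, transcendence and other motivic aspects, EMS, 2020.

\bibitem[Hay74]{Hay74} D. R. Hayes, \textit{Explicit class field theory for rational function fields}, Trans. Amer. Math. Soc. \textbf{189} (1974), 77--91.

\bibitem[Hr96]{Hr96} E. Hrushovski, \textit{The Mordell-Lang conjecture for function fields}, J. Amer. Math. Soc. \textbf{9} (1996), 667--690.

\bibitem[MZ18]{MZ18} T. Matala-aho and W. Zudilin, \textit{Euler's factorial series and global relations}, J. Number Theory \textbf{186} (2018), 202--210.

\bibitem[Mat24]{Mat24} D. Matsuzuki, \textit{On algebraic independence of Taylor coefficients of certain Anderson-Thakur series}, preprint.

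\bibitem[Mat26]{Mat26} D. Matsuzuki, \textit{Algebraic independence of $v$-adic Carlitz multiple polylogarithms via period interpretations}, arXiv:2611.25267.

\bibitem[Mau22]{Mau22} A. Maurischat, \textit{Algebraic independence of the Carlitz period and its hyperderivatives}, J. Number Theory \textbf{240} (2022), 145--162.

\bibitem[MN26]{MN26} A. Maurischat and C. Namoijam, \textit{Algebraic independence of periods of Anderson modules and their hyperderivatives}, arXiv:2609.24699.

\bibitem[P08]{P08} M. A. Papanikolas, \textit{Tannakian duality for Anderson-Drinfeld motives and algebraic independence of Carlitz logarithms}, Invent. Math. \textbf{171} (2008), 123--174.

\bibitem[Pe12]{Pe12} F. Pellarin, \textit{Values of certain $L$-series in positive characteristic}, Ann. of Math. (2) \textbf{176} (2012), 2055--2093.

\bibitem[PZ03]{PZ03} A. Pillay and M. Ziegler, \textit{Jet spaces of varieties over differential and difference fields}, Selecta Math. (N.S.) \textbf{9} (2003), 579--599.

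\bibitem[Po96]{Po96} B. Poonen, \textit{Fractional power series and pairings on Drinfeld modules}, J. Amer. Math. Soc. \textbf{9} (1996), 783--812.

\bibitem[T95]{T95} D. S. Thakur, \textit{Hypergeometric functions for function fields}, Finite Fields Appl. \textbf{1} (1995), 219--231.

\bibitem[T09]{T09} D. S. Thakur, \textit{Power sums with applications to multizeta and zeta zero distribution for $\FF_q[t]$}, Finite Fields Appl. \textbf{15} (2009), 534--552.

\bibitem[TWYZ11]{TWYZ11} D. S. Thakur, Z.-Y. Wen, J.-Y. Yao and L. Zhao, \textit{Transcendence in positive characteristic and special values of hypergeometric functions}, J. Reine Angew. Math. \textbf{657} (2011), 135--171.

\bibitem[Thi95]{Thi95} A. Thiery, \textit{Th\'eor\`eme de Lindemann-Weierstrass pour les modules de Drinfeld}, Compositio Math. \textbf{95} (1995), 1--42.

\bibitem[V96]{V96} J. F. Voloch, \textit{Transcendence of elliptic modular functions in characteristic $p$}, J. Number Theory \textbf{58} (1996), 55--59.

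\bibitem[Yu97]{Yu97} J. Yu, \textit{Analytic homomorphisms into Drinfeld modules}, Ann. of Math. (2) \textbf{145} (1997), 215--233.

\end{thebibliography}

\end{document}
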